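# Nonparametric Mixtures with Unknown Noise: Identifiability and Minimax Optimal Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mixtures in which each component is an arbitrary distribution of latent centres, blurred by noise whose law is unknown and may change from one centre to the next. In general, neither the noise nor the distribution of the centres is identifiable. We show that the components nevertheless are. In dimension $d\ge2$, under arbitrary isotropic noise, the model is identifiable if and only if the regions containing the centres are disjoint and none encloses part of another. No minimum gap, smoothness or moment condition is needed. The same criterion holds for elliptical noise with finitely many unknown shapes and an arbitrarily small Gaussian part. We also treat unknown regions and an unknown number of components. On the line, or with a continuum of shapes, identifiability fails at every separation. Finally, for sub-Gaussian noise with a Gaussian part, the minimax rate for learning the components and the Bayes optimal partition is $n^{-\Theta(1/\log\log n)}$, just as when the noise is known to be standard Gaussian.

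## 1 Introduction

Model-based clustering starts from a decomposition of the population,

$$\Gamma=\sum_{k=1}^K\lambda_k\gamma_k,\qquad \lambda_k>0,\quad \sum_k\lambda_k=1, \tag{1}$$

and assigns each point to the component most likely to have produced it. This *Bayes optimal partition* is a meaningful target when $\Gamma$ determines the decomposition. For nonparametric components, the classical routes to uniqueness are independent coordinates [1, 10], translates of one symmetric law [6, 11], and grouped observations [18]. None of these describes a single sample from curved, overlapping clusters.

Aragam, Dan, Xing and Ravikumar [2] proposed to rely on the arrangement of the clusters instead. They approximate $\Gamma$ by an overfitted parametric mixture and merge its atoms. They obtain identifiability from separation together with *regularity*, the hypothesis that some merging of the atoms converges to the true components. For overlapping components, they verify regularity when all components are mixtures from one identifiable kernel family. Among the problems they leave open are rates of convergence and other conditions for identifiability.

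Subsequent work has kept a specified kernel family. For Gaussian convolutions on the line, Aragam and Yang [4] proved uniform consistency, and Aragam and Tai [3] found the rate $n^{-\Theta(1/\log\log n)}$ for two well-separated components. Zhang, Wei, Guha and Nguyen [20] obtained posterior contraction rates. They also proposed components that mix over both location and scale, but their theory requires a common scale. Nguyen, Le, Bariletto and Ho [15] obtained the rate $n^{-\Theta(1/\log\log n)}$ in every dimension for the masses of separated blocks of a Gaussian location mixture, allowing one unknown shared covariance. Chakraborty and Nguyen [8] let the noise vary between components within a given parametric family, for centres on distinct affine subspaces.

In all these models the latent mixing measure is identifiable. That property is already lost when a Gaussian variance ranges freely over an interval [13, 14]. Deconvolution with unknown noise is possible if the noise is independent of the signal and splits into independent blocks [7, 9], but this excludes noise that depends on location. We therefore ask: *can the clusters be identified, and learned at the optimal rate, when there is no known kernel and deconvolution is impossible?*

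Section 2 sets up the model. Sections 3, 4 and 5 treat identifiability, estimation and clustering, and Section 6 discusses limitations. The proofs are in the appendices.

**Contributions.**

1. *Identifiability* (Section 3). We give a necessary and sufficient topological condition for identifiability under unknown, location-dependent noise (Theorem 3.1). We extend it to unknown regions and unknown $K$ (Theorem 3.2). Separation alone never suffices for unrestricted Gaussian location–covariance mixtures (Proposition 3.3).
2. *Estimation* (Section 4). We prove an inverse bound that is uniform over the unknown noise laws and shapes (Theorem 4.1), and deduce the minimax rate for the components (Theorem 4.2).
3. *Clustering* (Section 5). We determine the minimax rate of the excess clustering risk (Theorem 5.1).

**Overview.** If $h$ is a harmonic polynomial and $\varepsilon$ is isotropic with enough moments, then $\mathbb Eh(\theta+\varepsilon)=h(\theta)$, whatever the law of $\varepsilon$. For $d\ge2$, such a polynomial can be close to one on one region and close to zero on another, provided neither region encloses the other. This suggests that the weights are identifiable. We recover whole components as follows.

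1. On a sphere $|\xi|=\kappa$, the characteristic function of a component equals the Fourier transform of a signed measure carried by its centres.
2. Such a function is the far field of a source for the Helmholtz equation, and a sum of far fields from non-nested sources splits uniquely. This fact comes from inverse scattering [5, 17].
3. A Hilbert transform along rays turns each unknown noise shape into a pair of isolated singularities in the complex plane. Different shapes therefore cannot cancel.
4. A quantitative version of this argument, valid even as shapes collide, gives the rate.

## 2 Preliminaries

### 2.1 Mixtures with unknown noise

Unless stated otherwise, $d\ge2$. We write $\Lambda=(\lambda_k,\gamma_k)_{k\le K}$ for a mixture and $\Gamma_\Lambda$ for its distribution (1). The total variation norm is $\|\cdot\|_1$, and $\varphi$ is the standard normal density on $\mathbb R^d$.

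A *shape* is a positive definite matrix of determinant one. Our components are laws of vectors

$$X=\theta+\Sigma^{1/2}(RU+\sigma Z). \tag{2}$$

Here $U$ is uniform on the unit sphere, $Z\sim\mathcal N(0,I)$, and $\sigma\ge0$ is a constant. The *centre* $\theta$, the radius $R\ge0$ and the shape $\Sigma$ have an arbitrary joint law. The three objects $(\theta,R,\Sigma)$, $U$ and $Z$ are independent.

**Definition 2.1.** Let $A\subset\mathbb R^d$ be compact and nonempty.

- The *isotropic class* $\mathcal I(A)$ consists of the laws (2) with $\theta\in A$ and $\Sigma=I$.
- The *elliptical class* $\mathcal E(A)$ consists of the laws (2) with $\theta\in A$, some $\sigma>0$, and $\Sigma$ taking finitely many values.

Thus $\mathcal I(A)$ consists of all laws of $\theta+\varepsilon$ with $\theta\in A$ and $\varepsilon$ rotation invariant given $\theta$. In $\mathcal E(A)$, the shapes, their number and $\sigma$ are unknown and may differ between components.

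**Example 1.** The class $\mathcal I(A)$ contains every probability measure on $A$ and every mixture of the laws $\mathcal N(\theta,vI)$ with $\theta\in A$. It allows Student noise whose scale and degrees of freedom depend on $\theta$. The class $\mathcal E(A)$ contains every convolution of a law on $A$ with a nondegenerate centred Gaussian, and every finite mixture of nondegenerate Gaussians with means in $A$.

### 2.2 Obstacles to identifiability

**Example 2 (No deconvolution).** Suppose $A$ contains a ball with centre $a$. The uniform law on its boundary sphere can be read as centres without noise, or as noise around the single centre $a$. So even a single component does not determine the law of its centres.

The same example shows that a cluster surrounding another can absorb part of it. This leads to our condition.

**Definition 2.2 (Non-nested sets).** The *filling* $A^\bullet$ of a compact set $A$ is the union of $A$ and the bounded components of its complement. Compact sets are *non-nested* if their fillings are pairwise disjoint.

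Disjoint convex sets are non-nested. So are the two arcs of the Moons example in [2], interlocking spirals, and linked rings in $\mathbb R^3$. A planar ring and a disc inside it are nested.

## 3 Identifiability

### 3.1 Known regions

**Theorem 3.1.** *Let $d\ge2$ and let $A_1,\dots,A_K\subset\mathbb R^d$ be compact and nonempty. The following are equivalent.*

*(a) The sets $A_1,\dots,A_K$ are non-nested.*

*(b) Among mixtures with $\gamma_k\in\mathcal I(A_k)$ for all $k$, the distribution $\Gamma_\Lambda$ determines $\Lambda$.*

*(c) Among mixtures with $\gamma_k\in\mathcal E(A_k)$ for all $k$, the distribution $\Gamma_\Lambda$ determines $\Lambda$.*

*If (a) fails, some distribution has representations in both models in which one weight ranges over a nondegenerate interval.*

The regions need only contain the centres, so rough knowledge of their position is enough. The gaps between them may be arbitrarily small compared with their diameters and with the noise.

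### 3.2 Unknown regions

**Definition 3.1.** Suppose each $\gamma_k$ is represented as in (2), with centres in a connected compact set $A_k$.

- The representation is *separated* if $\min_{j\ne k}\operatorname{dist}(A_j,A_k)>\max_k\operatorname{diam}A_k$.
- It is *thin* if the $A_k$ are disjoint, have zero $(d-1)$-dimensional Hausdorff measure, and are the supports of the centres.

**Theorem 3.2.** *Let $\Lambda,\Lambda'$ both have isotropic components, or both have elliptical components, with regions $(A_k)_{k\le K}$ and $(A'_k)_{k\le K'}$. Suppose that $\Gamma_\Lambda=\Gamma_{\Lambda'}$ and that either*

*(a) both are separated and $K=K'$, or*

*(b) both are thin.*

*Then $K=K'$ and, after relabelling, $\Lambda=\Lambda'$ and the sets $A_k\cup A_k'$ are non-nested. In case (b), the laws of the centres also agree.*

Comparisons of gaps with diameters appear in [2, 4] and, for far fields, in [17]. The strict inequality is needed: of three equally spaced collinear centres, the middle one can be joined to either neighbour.

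Part (b) uses no side information. Clusters along disjoint connected compact manifolds of codimension at least two are identified, together with their number, however closely they are entangled. Example 2 shows that hypersurfaces cannot be admitted in (b).

### 3.3 Separation alone is not enough

**Proposition 3.3.** *Let $d\ge1$, $a_1\ne a_2$ in $\mathbb R^d$, $e=(a_2-a_1)/|a_2-a_1|$ and $\eta>0$. Let $\mathcal G_k$ be the set of mixtures of the laws*

$$\mathcal N(a_k+xe,\ I+v\,ee^\top),\qquad |x|\le\eta,\quad 0\le v\le\eta .$$

*Some distribution has representations $\lambda_1\gamma_1+\lambda_2\gamma_2$, with $\gamma_k\in\mathcal G_k$, in which $\lambda_1$ ranges over a nondegenerate interval.*

These components can be arbitrarily far apart and arbitrarily close to single Gaussians. Hence Theorem 3.1 is false on the line, and false in every dimension if a continuum of shapes is allowed. In particular, the univariate location–scale model of [20] with separated locations is not identifiable. By Theorem 3.1, its spherical analogue with given regions is identifiable in every higher dimension.

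## 4 Estimation

Fix an integer $B\ge2$. Let $\mathcal E_B(A)$ consist of the laws in $\mathcal E(A)$ for which $\Sigma$ takes at most $B$ values and

$$\|\Sigma\|\le B,\qquad 1/B\le\sigma\le B,\qquad \mathbb Ee^{R^2/B^2}\le2 .$$

We consider three classes $\mathfrak L$ of mixtures. In each, $\lambda_k\ge1/B$, $\gamma_k\in\mathcal E_B(A_k)$, and $A_k\subset\{|x|\le B\}$.

- **(L1)** *Known regions.* The $A_k$ are fixed and non-nested.
- **(L2)** *Known $K$.* The $A_k$ are unknown and connected, and $\min_{j\ne k}\operatorname{dist}(A_j,A_k)\ge\max_k\operatorname{diam}A_k+1/B$.
- **(L3)** *Unknown regions and unknown $K$.* The $A_k$ are connected and at mutual distance at least $1/B$. For a fixed $d_0<d-1$, the centre of $\gamma_k$ satisfies $\mathbb P(|\theta-x|\le r)\ge r^{d_0}/B$ for all $x\in A_k$ and $0<r\le1$.

Pad every mixture to $B$ components with zero weights. Our loss is

$$\rho(\Lambda,\Lambda')=\min_\pi\sum_{k=1}^B\|\lambda_k\gamma_k-\lambda'_{\pi(k)}\gamma'_{\pi(k)}\|_1 ,$$

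where $\pi$ ranges over permutations. If $\rho<1/B$, the two mixtures have the same number of components. We compare distributions in the weak norm

$$\|\mu\|_*^2=\int|\hat\mu(\xi)|^2\varphi(\xi)\,d\xi\ \le\ \|\mu\|_1^2,$$

where $\hat\mu$ is the Fourier transform.

**Theorem 4.1.** *Let $\mathfrak L$ be one of (L1)–(L3). There are $c,\epsilon_0>0$ such that, for all $\Lambda,\Lambda'\in\mathfrak L$ and $0<\epsilon\le\epsilon_0$,*

$$\|\Gamma_\Lambda-\Gamma_{\Lambda'}\|_*\le\epsilon\quad\Longrightarrow\quad\rho(\Lambda,\Lambda')\le\exp\Big(-c\,\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\Big).$$

So any member of $\mathfrak L$ that fits the data has nearly the right components, even if its centres and noise are wrong.

Let $\mathbb P_n$ be the empirical measure of $n$ independent observations. Enumerate a countable subset of $\mathfrak L$ whose distributions are $\|\cdot\|_*$-dense among those of $\mathfrak L$. Let $\widehat\Lambda_n$ be its first member that minimizes $\|\Gamma_\Lambda-\mathbb P_n\|_*$ to within $n^{-1/2}$.

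For lower bounds we exclude degenerate cases. Call $\mathfrak L$ *nondegenerate* if $B$ is sufficiently large, $K\ge2$ in (L1) and (L2), the $A_k$ have interior points in (L1), and $d_0\ge1$ in (L3).

**Theorem 4.2.** *Let $\mathfrak L$ be one of (L1)–(L3). There is $c>0$ such that, for large $n$ and every $\Lambda\in\mathfrak L$, we have $\rho(\widehat\Lambda_n,\Lambda)\le n^{-c/\log\log n}$ with probability at least $1-n^{-1/2}$. If $\mathfrak L$ is nondegenerate, then*

$$\inf_{\widetilde\Lambda}\sup_{\Lambda\in\mathfrak L}\mathbb E\,\rho(\widetilde\Lambda,\Lambda)=n^{-\Theta(1/\log\log n)},$$

*and the same holds on the subclass in which the noise is exactly $\mathcal N(0,I)$.*

Not knowing the noise can thus affect only the constant in the exponent. The new part is the upper bound. The lower bound is a moment-matching argument of the kind used in [3, 15, 19].

**Remark 4.1.** The upper bound remains valid if we minimize over any subclass containing the truth. In (L1), with Gaussian noise of varying scale, the dense subset can consist of finite Gaussian mixtures. The estimator is then an overfitted Gaussian mixture with merged atoms, as in [2]. The essential change is the bound on the number of covariance shapes. Proposition 3.3 shows why some such constraint is needed.

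## 5 Bayes optimal clustering

If the $\gamma_k$ have densities $f_k$, the Bayes classifier is $\mathsf c_\Lambda(x)=\arg\max_k\lambda_kf_k(x)$. In the identifiable models of Section 3, the partition it induces is determined by $\Gamma_\Lambda$, up to ties and null sets.

For $\mathsf c:\mathbb R^d\to\{1,\dots,B\}$, the *excess clustering risk* is

$$\mathcal R(\mathsf c,\Lambda)=\min_\pi\int\Big(\max_k\lambda_kf_k(x)-\lambda_{\pi(\mathsf c(x))}f_{\pi(\mathsf c(x))}(x)\Big)dx .$$

This is the misclassification probability after the best relabelling, minus that of $\mathsf c_\Lambda$. As in [2], let $E_0(t)$ be the set where $|\lambda_jf_j-\lambda_kf_k|\le t$ for some distinct $j,k\le K$.

**Theorem 5.1.** *Let $\mathfrak L$ be one of (L1)–(L3). There is $c>0$ such that, for large $n$ and every $\Lambda\in\mathfrak L$, the following holds with probability at least $1-n^{-1/2}$: the estimator $\widehat\Lambda_n$ has $K$ components and, after relabelling, $\mathsf c_{\widehat\Lambda_n}=\mathsf c_\Lambda$ outside $E_0(n^{-c/\log\log n})$. If $\mathfrak L$ is nondegenerate, then*

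$$\inf_{\widetilde{\mathsf c}}\sup_{\Lambda\in\mathfrak L}\mathbb E\,\mathcal R(\widetilde{\mathsf c},\Lambda)=n^{-\Theta(1/\log\log n)},$$

*and $\mathsf c_{\widehat\Lambda_n}$ attains this rate.*

The first statement supplies, for our estimator, the rate for the exceptional set that [2] asks about. The second shows that no clustering procedure reaches a polynomial rate, even if it does not attempt to estimate the components.

## 6 Discussion

In two or more dimensions, rotational symmetry of the noise can replace knowledge of its law. For given regions, the only remaining obstructions to identifiability are intersection and nesting.

Several questions remain open. Our proofs use the Gaussian part of the noise for unknown shapes, and use both the Gaussian part and sub-Gaussian tails for rates. We have not determined the rates for rougher or heavier-tailed noise. The constant in Theorem 4.1 comes from a compactness argument and depends on $d$ and $\mathfrak L$. It is not explicit, and we do not match it with the constant in the lower bound. Finally, in (L1) the fitting problem is a convex quadratic program over measures once the shapes and the values of $\sigma$ are fixed, but we do not address computation for unknown regions.

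## References

[1] E. Allman, C. Matias and J. Rhodes. Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.* 37, 2009.

[2] B. Aragam, C. Dan, E. Xing and P. Ravikumar. Identifiability of nonparametric mixture models and Bayes optimal clustering. *Ann. Statist.* 48, 2020.

[3] B. Aragam and W. M. Tai. Tight bounds on the hardness of learning simple nonparametric mixtures. *COLT*, 2023.

[4] B. Aragam and R. Yang. Uniform consistency in nonparametric mixture models. *Ann. Statist.* 51, 2023.

[5] F. ben Hassen, J. Liu and R. Potthast. On source analysis by wave splitting with applications in inverse scattering of multiple obstacles. *J. Comput. Math.* 25, 2007.

[6] L. Bordes, S. Mottelet and P. Vandekerkhove. Semiparametric estimation of a two-component mixture model. *Ann. Statist.* 34, 2006.

[7] J. Capitao-Miniconi, É. Gassiat and L. Lehéricy. Support and distribution inference from noisy data. arXiv:2304.09452.

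[8] S. Chakraborty and X. Nguyen. Learning mixtures of nonparametric and convolutional measures on effectively low-dimensional affine spaces. arXiv:2604.17236.

[9] É. Gassiat, S. Le Corff and L. Lehéricy. Deconvolution with unknown noise distribution is possible for multivariate signals. *Ann. Statist.* 50, 2022.

[10] P. Hall and X.-H. Zhou. Nonparametric estimation of component distributions in a multivariate mixture. *Ann. Statist.* 31, 2003.

[11] D. Hunter, S. Wang and T. Hettmansperger. Inference for mixtures of symmetric distributions. *Ann. Statist.* 35, 2007.

[12] B. F. Jones. An approximation theorem of Runge type for the heat equation. *Proc. Amer. Math. Soc.* 52, 1975.

[13] D. Le, N. Bariletto, A. Rinaldo and N. Ho. Partial differential equation barriers to identifiability in infinite mixture models. arXiv:2608.08597.

[14] N. N. Nguyen and X. Nguyen. Identifiability of infinite location-scale Gaussian mixtures. arXiv:2611.29836.

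[15] T. Nguyen, D. Le, N. Bariletto and N. Ho. Local latent recovery in infinite Gaussian mixtures: sharp near-polynomial rates. arXiv:2612.13478.

[16] T. Ransford. *Potential Theory in the Complex Plane.* Cambridge University Press, 1995.

[17] J. Sylvester. Notions of support for far fields. *Inverse Problems* 22, 2006.

[18] R. Vandermeulen and C. Scott. An operator theoretic approach to nonparametric mixture models. *Ann. Statist.* 47, 2019.

[19] Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48, 2020.

[20] Y. Zhang, Y. Wei, A. Guha and X. Nguyen. A Bayesian approach to learning mixtures of nonparametric components. arXiv:2512.12988.

## Appendix A. Proofs

Positive constants $c,C$ may change from line to line. On $\mathbb C^d$, the product $\zeta\cdot\zeta'$ is bilinear and $|\zeta|$ is the Hermitian norm. We identify a shape with its form $Q(\zeta)=\zeta\cdot\Sigma\zeta$. A *source* is a compactly supported Schwartz distribution $T$, with Fourier transform $\hat T(\zeta)=\langle T,e^{i\zeta\cdot x}\rangle$. A *frame* $(e,e')$ consists of the first two columns of a rotation.

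### A.1 Splitting by location

This subsection recalls the far-field argument (see [5, 17]) in the form we need. For $\kappa>0$, let

$$\Phi_\kappa(x)=\tfrac i4\big(\tfrac{\kappa}{2\pi|x|}\big)^{d/2-1}H^{(1)}_{d/2-1}(\kappa|x|)$$

be the outgoing Helmholtz kernel, where $H^{(1)}$ is the Hankel function. We use three classical facts.

- **(F1)** $\Phi_\kappa$ is locally integrable and $(\Delta+\kappa^2)\Phi_\kappa=-\delta_0$.
- **(F2)** $\Phi_\kappa$ extends holomorphically to $\{x+iy:|y|<|x|\}$. On each compact subset it is bounded by $e^{C\kappa}$ for $\kappa\ge1$. This follows from $|H^{(1)}_\nu(z)|\le Ce^{|z|}$ for $\operatorname{Re}z>0$, $|z|\ge c$.
- **(F3)** (Weyl's formula.) For $\eta\in\mathbb R^{d-1}$, put $\beta=(|\eta|^2-\kappa^2)^{1/2}\in[0,\infty)\cup-i[0,\infty)$ and $\zeta=(\eta,i\beta)$, so that $\zeta\cdot\zeta=\kappa^2$. For $x_d>0$, we have $\Phi_\kappa(x)=\frac12(2\pi)^{1-d}\int e^{i\zeta\cdot x}\beta^{-1}d\eta$.

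For a source $T$, the function $u=\Phi_\kappa*T$ is real analytic off $\operatorname{supp}T$. When $x_d$ exceeds the last coordinate of every point of $\operatorname{supp}T$,

$$u(x)=\frac1{2(2\pi)^{d-1}}\int e^{i\zeta\cdot x}\,\hat T(-\zeta)\,\frac{d\eta}{\beta}. \tag{3}$$

Suppose $T=T'+T''$, and $\chi\in C_c^\infty$ equals one near $\operatorname{supp}T'$ and zero near $\operatorname{supp}T''$. For real $\xi$ with $|\xi|=\kappa$, (F1) gives

$$\hat T'(\xi)=\langle T,\chi e^{i\xi\cdot x}\rangle=-\int u\,(\Delta\chi+2i\xi\cdot\nabla\chi)\,e^{i\xi\cdot x}dx. \tag{4}$$

Separating real and imaginary parts shows that every solution of $\zeta\cdot\zeta=\kappa^2$ has the form

$$\zeta=\kappa(e\cos z+e'\sin z) \tag{5}$$

for a frame $(e,e')$ and a purely imaginary $z$.

**Lemma A.1.** *Let $\nu_k$ be finite signed measures on non-nested sets $A_k$, and let $\nu=\sum_k\nu_k$. If $\hat\nu=0$ on the real sphere $|\xi|=\kappa$, then $\Phi_\kappa*\nu=0$ outside $\bigcup_kA_k^\bullet$, and every $\hat\nu_k$ vanishes on that sphere.*

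*Proof.* Along (5), $\hat\nu$ is an entire function of $z$ that vanishes for real $z$. Hence $\hat\nu=0$ on the complex quadric $\zeta\cdot\zeta=\kappa^2$. By (3), $u=\Phi_\kappa*\nu$ vanishes on a half-space. The complement of $\bigcup_kA_k^\bullet$ is connected (Lemma C.1), so $u$ vanishes there. Apply (4) with $\chi=1$ near $A_k^\bullet$ and $\chi=0$ near the other fillings. ∎

### A.2 Splitting by shape

Let $Q$ be a shape and let $(T_s)_{s\ge0}$ be sources such that $\hat T_s(\zeta)$ is jointly continuous. Suppose that

$$F(\xi)=\hat T_{Q(\xi)}(\xi),\qquad|\hat T_s(\zeta)|\le Ce^{-cs+C|\zeta|}. \tag{6}$$

For real $p$ and real $\xi\ne0$, define

$$H(\xi,p)=\int_{\mathbb R}\operatorname{sgn}(\tau)F(\tau\xi)e^{-ip\tau}d\tau
=\frac1{\sqrt{Q(\xi)}}\int_{\mathbb R}\operatorname{sgn}(y)\,\hat T_{y^2}\Big(\frac{y\xi}{\sqrt{Q(\xi)}}\Big)e^{-ipy/\sqrt{Q(\xi)}}dy. \tag{7}$$

The last integral converges locally uniformly for complex $\xi$ with $Q(\xi)\ne0$. Substituting $y\mapsto-y$ shows that the right side does not depend on the choice of square root. Thus $H(\cdot,p)$ is single-valued and holomorphic on $\{Q\ne0\}$. Completing the square gives

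$$|H(\xi,p)|\le\frac C{|Q(\xi)|^{1/2}}\exp\Big(C\,\frac{|\xi|^2+p^2}{|Q(\xi)|}\Big). \tag{8}$$

**Lemma A.2.** *If $F_1,\dots,F_J$ have the form (6) with distinct shapes $Q_j$, and $\sum_jF_j=0$ on $\mathbb R^d$, then every $F_j=0$.*

*Proof.* Distinct shapes are not proportional. So for a dense set of linearly independent real pairs $(e,e')$, the ratios $Q_j(e)/Q_j(e')$ are distinct. The quadratic $Q_j(e+te')$ has non-real roots $t_j,\bar t_j$, and $|t_j|^2$ equals this ratio. Hence all these roots are distinct.

The function $h_j(t)=H_j(e+te',p)$ is holomorphic off $\{t_j,\bar t_j\}$ and tends to zero at infinity, by (8). The identity $\sum_jh_j=0$ holds for real $t$, and so wherever all terms are defined. Therefore the singularities of each $h_j$ are removable, and $h_j=0$ by Liouville's theorem. Setting $t=0$ and inverting the Fourier transform in $p$ gives $F_j(e)=0$. Such $e$ are dense. ∎

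### A.3 Proof of Theorem 3.1

Necessity of (a) is proved in Appendix B. Sufficiency follows by applying the next result to $\mu_k=\lambda_k\gamma_k-\lambda_k'\gamma_k'$.

**Proposition A.3.** *Let $A_1,\dots,A_K$ be non-nested. Suppose that $\mu_k\in\operatorname{span}\mathcal I(A_k)$ for all $k$, or that $\mu_k\in\operatorname{span}\mathcal E(A_k)$ for all $k$. If $\sum_k\mu_k=0$, then every $\mu_k=0$.*

*Proof.* Put $\Psi(s)=\mathbb E\cos(\sqrt s\,U_1)$. The part of a law (2) on which the shape equals $Q$ has Fourier transform

$$\int e^{i\xi\cdot\theta}\,\psi_r(Q(\xi))\,dP(\theta,r),\qquad\psi_r(s)=e^{-\sigma^2s/2}\Psi(r^2s), \tag{9}$$

where $P$ is the law of $(\theta,R)$ restricted to that event.

Collecting terms of equal shape gives $\hat\mu_k(\xi)=\sum_j\hat\nu_{k,j,Q_j(\xi)}(\xi)$. Here $\nu_{k,j,s}$ is a signed measure on $A_k$, a linear combination of $\theta$-marginals of measures $\psi_r(s)\,dP$.

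In the isotropic case there is only one shape. In the elliptical case $\|\nu_{k,j,s}\|_1\le Ce^{-cs}$, so Lemma A.2 applies. In both cases, for each $j$ and $s>0$,

$$\sum_k\hat\nu_{k,j,s}(\xi)=0\quad\text{whenever }Q_j(\xi)=s. \tag{10}$$

A linear change of coordinates makes this ellipsoid a sphere and preserves non-nestedness. By Lemma A.1, each term in (10) vanishes. Hence $\hat\mu_k=0$. ∎

### A.4 Proof of Theorem 3.2

**(a)** By symmetry, assume $D:=\max_k\operatorname{diam}A_k\ge\max_j\operatorname{diam}A_j'$. Then each $A_j'$ meets at most one $A_k$. So each connected component of the union of all $2K$ sets is either a single $A_j'$, or one $A_k$ together with the $A_j'$ that meet it.

The filling of such a component contains at most one $A_k$. In the first case, it lies in a convex set of diameter at most $D$. In the second, it lies in $\{x:\operatorname{dist}(x,A_k)\le D\}$, which is star-shaped about any point of $A_k$ and misses the other $A_l$.

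By Lemma C.1, the maximal ones among these fillings, say $E_1,\dots,E_L$, are disjoint, hence non-nested. Proposition A.3 gives

$$\sum_{A_k\subset E_l}\lambda_k\gamma_k=\sum_{A_j'\subset E_l}\lambda_j'\gamma_j'\qquad(l\le L).$$

At least one side is nonzero, so both are. Each $E_l$ therefore contains exactly one $A_k$ and at least one $A'_j$. Thus $L=K=K'$, each $E_l$ contains exactly one $A_j'$, and the claims follow.

**(b)** Let $E$ be the union of all the regions. It is Lebesgue null, and $E^\bullet=E$ by Lemma C.1. Apply the argument leading to (10) to $\Gamma_\Lambda-\Gamma_{\Lambda'}$, with the single region $E$. It produces measures $\nu_{j,s}$ on $E$.

In coordinates where $Q_j(\xi)=|\xi|^2$, Lemma A.1 shows that the locally integrable function $\Phi_{\sqrt s}*\nu_{j,s}$ vanishes almost everywhere. By (F1), $\nu_{j,s}=0$. Sum over $j$ and let $s\downarrow0$. It follows that the overall laws of the centres agree.

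The $A_k$, and likewise the $A'_k$, are the connected components of the support of this common law. So they coincide after relabelling. They equal their own fillings, and Theorem 3.1 gives $\Lambda=\Lambda'$. ∎

### A.5 Proof of Theorem 4.1

Put $\ell=\log(1/\epsilon)/\log\log(1/\epsilon)$. If the theorem fails, there is a sequence of triples $(\epsilon,\Lambda,\Lambda')$ with

$$\epsilon\to0,\qquad\|\Gamma_\Lambda-\Gamma_{\Lambda'}\|_*\le\epsilon,\qquad\rho(\Lambda,\Lambda')\ge e^{-o(\ell)}.$$

We suppress the index of the sequence and pass to subsequences freely. All estimates are meant for sufficiently large index.

**Step 1: Localization.** We may assume that $K=K'$ is constant and that the centres of $\gamma_k$ and $\gamma_k'$ lie within distance $o(1)$ of $A_k^*$, for fixed non-nested sets $A_1^*,\dots,A^*_K$.

In (L1) this is given. In (L2) and (L3), take a subsequence along which the numbers of components, the weights and the values of $\sigma$ converge, the laws of $(\theta,R,\Sigma)$ converge weakly, and the regions converge in the Hausdorff metric. The limit components still have at most $B$ shapes, and the two limit mixtures have the same distribution. Connectedness and the inequalities in (L2) or (L3) persist in the limit.

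In (L3), the mass bound shows that each limit region is the support of its centres and is covered by $Br^{-d_0}$ balls of radius $2r$. So the limits are both separated or both thin, and Theorem 3.2 provides the $A_k^*$.

Let $\mu_k=\lambda_k\gamma_k-\lambda_k'\gamma_k'$. After relabelling,

$$\|\mu_1\|_1\ge e^{-\ell_0},\qquad1\le\ell_0=o(\ell). \tag{11}$$

Split all $2K$ components by shape. This writes $F=\hat\Gamma_\Lambda-\hat\Gamma_{\Lambda'}$ as $\sum_{j\le J}F_j$, with $J$ fixed. Each $F_j$ has the form (9), with its own shape $Q_j$, its own $\sigma$, and a signed measure $P_j$. It is a part of $\hat\mu_{k(j)}$ for some index $k(j)$.

For $s\ge0$ and $z\in\mathbb C$, we have $|\operatorname{Im}\sqrt{s+z}|\le\sqrt{|z|}$. Hence $|\Psi(r^2(s+z))|\le e^{r^2/B^2+B^2|z|/4}$. Integrating, and using Cauchy's estimate on a circle of radius $l$, gives

$$\int|\psi_r^{(l)}(s+z)|\,d|P_j|\le C^{l+1}e^{-cs+C|z|}\qquad(l\ge0). \tag{12}$$

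In particular, $|F_j(\xi)|\le Ce^{-c|\xi|^2}$ on $\mathbb R^d$, and $F_j$ is entire with $|F_j(\zeta)|\le Ce^{C|\zeta|^2}$.

First moments are bounded, so $F$ is $C$-Lipschitz on $\mathbb R^d$. If $|F(\xi)|=y$, integration over a ball of radius $cy$ gives $\epsilon^2\ge cy^{d+2}e^{-|\xi|^2}\ge cy^C$, where the last step uses $y\le Ce^{-c|\xi|^2}$. Taking the geometric mean of the two bounds on $|F|$,

$$|F(\xi)|\le C\epsilon^ce^{-c|\xi|^2}. \tag{13}$$

**Step 2: Choosing a scale and merging close shapes.** The length of $[\log\ell_0,\log\ell]$ tends to infinity. Remove from this interval the points $-\log\|\Sigma_j-\Sigma_{j'}\|$, and let $\log m$ be the midpoint of a longest remaining interval. Then $\ell_0=o(m)$ and $m=o(\ell)$. Along a subsequence, each $m\|\Sigma_j-\Sigma_{j'}\|$ tends to $0$ or to $\infty$.

Call a sequence *moderate* if it is $O(e^{Cm})$ for some $C$, and *negligible* if it is $O(e^{-Mm})$ for every $M$. For functions, these terms refer to the supremum over the stated set. We will prove that $\|\mu_1\|_1$ is negligible, contradicting (11).

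Put $j,j'$ in the same *group* if $m\|\Sigma_j-\Sigma_{j'}\|\to0$. In each group $a$, choose one of its shapes and call it $Q_a$. Let $0<\delta=o(1/m)$ bound all differences of shapes within groups. Choose integers $N$ with $N/m\to\infty$ and $N\delta\to0$. For $j\in a$, put $q_j=Q_j-Q_a$ and define

$$\langle T_{j,s},g\rangle=\sum_{l<N}\frac1{l!}\int\big(q_j(-i\nabla)^lg\big)(\theta)\,\psi_r^{(l)}(s)\,dP_j,\qquad G_j(\zeta)=\hat T_{j,Q_a(\zeta)}(\zeta).$$

The source $T_{j,s}$ is supported on the centres of $P_j$. The entire function $G_j$ arises from $F_j$ by Taylor expansion of $\psi_r$ about $Q_a(\zeta)$. By (12) and the integral form of the remainder, for real $\xi$,

$$|F_j-G_j|(\xi)\le Ce^{-c|\xi|^2}\frac{(C\delta|\xi|^2)^N}{N!}\le C(C\delta)^Ne^{-c|\xi|^2/2}\le Cm^{-N}e^{-c|\xi|^2/2}. \tag{14}$$

Fix $r_0>0$. Suppose $g$ is holomorphic and bounded by one on the polydiscs of radius $r_0$ about the centres. Cauchy's estimates give $|q_j(-i\nabla)^lg|\le(C\delta r_0^{-2})^l(2l)!$ at the centres. Since $(2l)!/l!\le(2N)^l$ and $N\delta\to0$,

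$$|\langle T_{j,s+z},g\rangle|\le Ce^{-cs+C|z|}.\quad\text{In particular,}\quad|\hat T_{j,s+z}(\zeta)|\le Ce^{-cs+C|z|+C|\zeta|}. \tag{15}$$

Write $T_{a,s}$ and $G_a$ for the sums over $j\in a$. Each $G_a$ has the form (6); let $H_a$ be its transform (7). By (13), (14) and $m=o(\ell)$, there is $\epsilon'$ such that

$$\Big|\sum_aG_a(\xi)\Big|\le\epsilon'e^{-c|\xi|^2}\quad(\xi\in\mathbb R^d),\qquad\frac{\log(1/\epsilon')}{m\log m}\to\infty. \tag{16}$$

Fix a group and label it $0$. Change coordinates so that its shape is $I$. Along a subsequence these linear maps converge to an invertible map, so the localization and all estimates above persist. Let $F^*$, $G^*$ and $T^*_s$ be the sums over those $j$ in group $0$ with $k(j)=1$. Steps 3–6 show that $\|F^*\|_{L^2}$ is negligible.

**Step 3: Isolating one group.** For a group $b\ne0$, let $S_b$ be the traceless part of $\Sigma_b$. Since $\det\Sigma_b=1$, its extreme eigenvalues lie on either side of one. Hence $\|\Sigma_b-I\|\le2\|S_b\|$, and $m\|S_b\|\to\infty$.

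We may assume that $S_b/\|S_b\|$ converges to a nonzero traceless matrix $S_b^\infty$. The function $(e+ie')\cdot S_b^\infty(e+ie')$ of a frame is real analytic on $SO(d)$. It is nonzero when $e,e'$ are eigenvectors with different eigenvalues. Also $Q_b(e+ie')=(e+ie')\cdot S_b(e+ie')$. So there is a fixed nonempty open set $V\subset SO(d)$ on which $m|Q_b(e+ie')|\to\infty$ uniformly, for all $b\ne0$.

Take a frame in $V$, fix $M$, and let $p\in[-M,M]$. The estimates below are uniform in the frame and in $p$. Let $t_b$ be the root of $Q_b(e+te')$ in the upper half-plane. These roots stay in a fixed compact subset of that half-plane, and $t_0=i$.

We use the pseudo-hyperbolic metric $[t,t']=|t-t'|/|t-\overline{t'}|$. Number the other groups $b=1,2,\dots$ so that $r_b=[i,t_b]$ is nondecreasing. By the choice of $V$, we have $mr_b\to\infty$. Put

$$\Omega=\{\operatorname{Im}t>0:\ [t,t_b]>1/m\text{ for all }b\ge0\},\qquad h(t)=\sum_{b\ge0}H_b(e+te',p).$$

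On $\overline\Omega$,

$$|Q_b(e+te')|=Q_b(e')\,[t,t_b]\,|t-\bar t_b|^2\ge c(1+|t|^2)/m .$$

So $|h|\le e^{C_Mm}$ there, by (8). On the real axis, $|h|\le C\epsilon'$ by (16). We interpolate between these bounds with the function

$$w(t)=\log(m[t,i])+\sum_{b\ge1}2^b\log\frac{[t,t_b]}{r_b},$$

which is harmonic in $\Omega$. It has the following properties.

- Everywhere, $w\le C_1\log m$, because $[\cdot,\cdot]\le1$ and $r_b\ge1/m$.
- Where $[t,i]=1/m$, we have $w=o(1)$.
- On the circle $\mathcal C=\{[t,i]=9/m\}\subset\Omega$, we have $w=\log9+o(1)\ge2$.
- Where $[t,t_b]=1/m$ with $b\ge1$, we have $[t,i]\le2r_b$. Moreover, $[t,t_{b'}]/r_{b'}$ is at most $3mr_b$ for $1\le b'<b$, and at most $3$ for $b'>b$. Therefore
$$w\le C+\Big(1+\sum_{1\le b'<b}2^{b'}-2^b\Big)\log(mr_b)=C-\log(mr_b)\le0 .$$

Thus $v=(w-1)/(C_1\log m)$ is at most one on $\overline\Omega$, and at most zero on $\partial\Omega\setminus\mathbb R$. The function $\log|h|+v\log(1/\epsilon')$ is subharmonic and bounded above in $\Omega$, and at most $C_Mm$ on $\partial\Omega$. The maximum principle for such functions, which permits the exceptional boundary point $\infty$ [16], gives

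$$\log|h|\le C_Mm-\frac{\log(1/\epsilon')}{C_1\log m}\qquad\text{on }\mathcal C .$$

By (16), $h$ is negligible on $\mathcal C$. The same argument applies to the reflected circle $\overline{\mathcal C}$.

The terms of $h$ with $b\ge1$ are holomorphic inside both circles. The term $b=0$ is holomorphic outside them and vanishes at infinity. So for $t$ outside both circles,

$$H_0(e+te',p)=\frac1{2\pi i}\oint_{\mathcal C\cup\overline{\mathcal C}}\frac{h(t')}{t-t'}\,dt' .$$

Define $s_m$ by $e^{2s_m}=m/10$. Since $[i\tanh s_m,i]=10/m$, the points $t=\pm i\tanh s_m$ lie outside both circles, at distance at least $c/m$. Hence $H_0(e+te',p)$ is negligible at these points.

**Step 4: Smallness on complex quadrics.** Let $\omega=e\cosh s_m\pm ie'\sinh s_m$. Then $\omega\cdot\omega=1$ and $|\omega|\le\sqrt m$. Put $g(y)=G_0(y\omega)$. By (7),

$$H_0(\omega,p)=\int\operatorname{sgn}(y)g(y)e^{-ipy}dy .$$

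The function $H_0$ is jointly homogeneous of degree $-1$, and $\cosh s_m\asymp\sqrt m$. So Step 3 shows that $H_0(\omega,p)$ is negligible on $|p|\le M\sqrt m$, for every $M$.

By (15), $|g(y+iy')|\le e^{Cm-cy^2+Cy'^2}$. Hence $|H_0(\omega,p)|\le e^{Cm}$ for all real $p$. Shifting the contour shows that the Fourier transform of $yg(y)$ is at most $e^{Cm-cp^2}$. Plancherel's identity for $\operatorname{sgn}(y)g(y)$ and $yg(y)$ now gives

$$\int|y|\,|g(y)|^2dy\le(\text{negligible})+e^{(C-cM^2)m},$$

with $c,C$ independent of $M$. The left side is therefore negligible. Since $g'$ is moderate on $\mathbb R$, it follows that $g$ is negligible on $[\sqrt m,2\sqrt m]$, uniformly over frames in $V$.

Take any sequence $\kappa\in[\sqrt m,2\sqrt m]$. Let $\omega_\pm$ be the vectors $\omega$ for the standard frame. On complex skew-symmetric matrices, consider the entire function $Y\mapsto G_0(\kappa e^Y\omega_\pm)$. Since $e^Y$ preserves $\zeta\cdot\zeta$, (15) shows that it is moderate on compact sets. It is negligible on the nonempty open set of real $Y$ with $e^Y\in V$. By Lemma C.2, it is negligible on compact sets. Every rotation is $e^Y$ for a real $Y$ with $\|Y\|\le\pi$. Hence $G_0(\kappa\omega)$ is negligible uniformly over *all* frames.

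Consequently, the periodic entire function $z\mapsto G_0(\kappa(e\cos z+e'\sin z))$ is negligible on the lines $\operatorname{Im}z=\pm s_m$. By (15), it is moderate on $|\operatorname{Im}z|\le s_m+2M$. The three-lines theorem makes it negligible on $|\operatorname{Im}z|\le s_m+M$, uniformly in the frame. In (5) we have $|\zeta|\ge\kappa e^{|z|}/2$. Since $M$ is arbitrary,

$$\hat T_{0,\kappa^2}\text{ is negligible on }\{\zeta\cdot\zeta=\kappa^2,\ |\zeta|\le Mm\}\text{ for every }M. \tag{17}$$

**Step 5: Isolating one region.** Let $u=\Phi_\kappa*T_{0,\kappa^2}$. Use (3) on a half-space $x_d\ge C_2$, where $C_2$ is a large constant.

The part of the integral with $|\eta|\le Mm$ is negligible by (17), because $|e^{i\zeta\cdot x}|\le1$ and the integral of $1/|\beta|$ there is polynomial in $m$. For $|\eta|>Mm$, we have $\beta\ge|\eta|/2$ and $|\zeta|\le2|\eta|$. By (15), the integrand is then at most $Ce^{-|\eta|}$ if $C_2$ is large enough. As $M$ is arbitrary, $u$ is negligible on the half-space.

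Fix $\chi\in C_c^\infty$ equal to one near $(A_1^*)^\bullet$ and zero near the other fillings. By Lemma C.1, there is a bounded connected open set $W$ whose closure misses all the fillings, and which contains $\operatorname{supp}\nabla\chi$ and a ball in the half-space.

Take $r_0>0$ small and fixed. By (F2) and the first bound in (15), $u$ extends holomorphically to $W+i\{|y|<r_0\}$ and is bounded there by $Ce^{C\kappa}$. Lemma C.2 shows that $u$ is negligible on $\operatorname{supp}\nabla\chi$. Now (4), with $T'=T^*_{\kappa^2}$, shows that $G^*$ is negligible on the real sphere $|\xi|=\kappa$.

**Step 6: Conclusion.** The sequence $\kappa$ was arbitrary. By (14), $F^*$ is therefore negligible on the shell $\sqrt m\le|\xi|\le2\sqrt m$. The entire function $F^*(\sqrt m\,\zeta)$ is moderate on compact sets. By Lemma C.2, $F^*$ is negligible on $|\xi|\le M\sqrt m$ for every $M$. Since $|F^*(\xi)|\le Ce^{-c|\xi|^2}$, its $L^2$ norm is negligible.

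Return to the original coordinates and sum over the groups. By Plancherel's identity, the density of $\mu_1$ is negligible in $L^2$. Cauchy–Schwarz on the ball of radius $m$, and the sub-Gaussian tails outside it, give

$$\|\mu_1\|_1\le Cm^{d/2}\|\mu_1\|_{L^2}+Ce^{-cm^2}.$$

This is negligible, which contradicts (11). ∎

### A.6 Proofs of Theorems 4.2 and 5.1

**Upper bounds.** We have $\mathbb E\|\mathbb P_n-\Gamma_\Lambda\|_*^2\le1/n$. So with probability at least $1-n^{-1/2}$,

$$\|\Gamma_{\widehat\Lambda_n}-\Gamma_\Lambda\|_*\le2\|\mathbb P_n-\Gamma_\Lambda\|_*+n^{-1/2}\le3n^{-1/4}.$$

Theorem 4.1 bounds $\rho$ on this event, and $\rho\le2$ always.

Label the components optimally. Write $g_k=\lambda_kf_k$, and let $\tilde g_k$ be its estimate. If the true and estimated classifiers give distinct labels $k$ and $j$ at a point, then at that point

$$0\le g_k-g_j\le|g_k-\tilde g_k|+|g_j-\tilde g_j| .$$

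Integrating gives $\mathcal R\le\rho$. The Gaussian part makes all these functions $C$-Lipschitz, and every $C$-Lipschitz integrable $g$ satisfies

$$\|g\|_\infty\le C\|g\|_1^{1/(d+1)}. \tag{18}$$

So the classifiers can disagree only on $E_0(C\rho^{1/(d+1)})$.

**Lower bounds.** Choose distinct points $a_1,\dots,a_K$. In (L1), take $a_k$ interior to $A_k$; in (L3), take $K=2$. Relabel so that $a_1,a_2$ is a closest pair. Use coordinates in which $a_1=0$ and $a_2$ lies on the first axis. Let $S$ be a short fixed segment of that axis containing $a_2$.

Put $L=\lceil2\log n/\log\log n\rceil$. Let $x_0,\dots,x_L$ be equally spaced points spanning $S$. Let $w_j$ be the values at $0$ of their Lagrange polynomials. Then $\sum_jw_jP(x_j)=P(0)$ for polynomials $P$ of degree at most $L$, and

$$|w_j|\le\frac{(CL)^L}{j!(L-j)!}\le C_3^L,\qquad C_3\ge1 .$$

Let $\alpha=(2C_3)^{-L}$. Define $\Lambda^\pm$ with noise $\mathcal N(0,I)$ and the following weighted laws of the centres:

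$$k=1:\ \Big(\frac1K\pm\alpha\Big)\delta_0;\qquad k=2:\ \frac{\mathrm{Unif}(S)}{2K}+\sum_j\Big(\frac1{2K(L+1)}\mp\alpha w_j\Big)\delta_{x_j};\qquad k\ge3:\ \frac1K\delta_{a_k}.$$

For large $n$ these measures are positive, and $\Lambda^\pm\in\mathfrak L$ by nondegeneracy.

The two overall laws of the centres differ by a measure on the first axis. Its moments $\Delta_l$ vanish for $l\le L$ and satisfy $|\Delta_l|\le2C^l$. Let $f^\pm$ be the mixture densities. We have $f^-\ge\varphi/(2K)$ and $\int\varphi(x-a)\varphi(x-a')/\varphi(x)\,dx=e^{a\cdot a'}$. Therefore

$$\int\frac{(f^+-f^-)^2}{f^-}\le2K\sum_{l>L}\frac{\Delta_l^2}{l!}\le\frac{C^L}{L!}=n^{-2+o(1)} .$$

So the total variation distance between the two laws of the sample tends to zero. On the other hand, $\rho(\Lambda^+,\Lambda^-)\ge2\alpha$: the natural matching costs at least this much, and every other matching has cost bounded away from zero. Le Cam's two-point bound proves Theorem 4.2.

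For clustering, put $g_k^\pm=\lambda_k^\pm f_k^\pm$ and $D^\pm=g_1^\pm-g_2^\pm$. When $S$ is short and $n$ is large, $g_k^\pm$ is uniformly as close as we wish to $\varphi(\cdot-a_k)/K$. The midpoint of $a_1,a_2$ is strictly closer to these two points than to any other $a_k$. So we can fix a small cube about it, and then choose $S$, such that the following hold.

- On the cube, labels $1$ and $2$ beat all other labels by a fixed margin.
- The function $\bar D=(D^++D^-)/2$ has opposite signs on the two faces of the cube that are orthogonal to the first axis.
- On a fixed ball about each $a_k$, label $k$ wins by a fixed margin.

Since $\bar D$ is $C$-Lipschitz, for each fixed $c_1>0$ we have $|\bar D|\le c_1\alpha$ on a subset of the cube of volume at least $c\alpha$. By (18),

$$D^+-D^-=4\alpha\varphi-(f^+-f^-)=4\alpha\varphi+o(\alpha)$$

uniformly. For small $c_1$, it follows that $D^+\ge c\alpha$ and $D^-\le-c\alpha$ on that subset.

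Consider any classifier whose two excess risks are below a small constant. By the third property, its two optimal relabellings agree on which labels are sent to $1,\dots,K$. At each point of the subset, it then loses at least $c\alpha$ under one of the two mixtures. Hence every classifier satisfies

$$\mathcal R(\mathsf c,\Lambda^+)+\mathcal R(\mathsf c,\Lambda^-)\ge c\alpha^2 .$$

Le Cam's bound proves Theorem 5.1. ∎

## Appendix B. Counterexamples

Both constructions use the following observation. Let $\mathcal G_1,\mathcal G_2$ be convex sets of probability measures. Suppose a signed measure $\mu$ of positive total mass lies in the span of each. Write $\mu=\mu_k^+-\mu_k^-$, where $\mu_k^\pm$ are positive multiples of members of $\mathcal G_k$. For $0\le t\le1$, the measures

$$\mu_1^-+t\mu\qquad\text{and}\qquad\mu_2^+-t\mu$$

are positive multiples of members of $\mathcal G_1$ and $\mathcal G_2$. Their sum is constant, while the mass of the first increases with $t$. After adding any further components and normalizing, we obtain one distribution whose first weight ranges over an interval.

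### B.1 Necessity in Theorem 3.1

We use Brownian balayage; a space–time version of this device appears in [14]. If the sets are not non-nested, Lemma C.1 gives, after relabelling, a point $a\in A_1\cap A_2^\bullet$.

Let $W_t$ be Brownian motion started at $a$, and let $\tau\ge0$ be its first time in $A_2$. Before $\tau$ it stays in a bounded set, so $\mathbb Ee^{c_0\tau}<\infty$ for some $c_0>0$. Optional stopping gives

$$e^{i\xi\cdot a}=\mathbb E\,e^{i\xi\cdot W_\tau+\tau|\xi|^2/2}\qquad(|\xi|^2\le c_0).$$

Let $w$ be a smooth real radial function supported in $|\xi|^2\le c_0$, with $w(0)=1$. Let $g_t$ be the real radial function with Fourier transform $w(\xi)e^{t|\xi|^2/2}$. Bounding $d+1$ derivatives of this transform gives $\|g_t\|_1\le C(1+t)^{d+1}e^{c_0t/2}$. Hence $\mathbb E\|g_\tau\|_1<\infty$, and comparing Fourier transforms yields

$$g_0(x-a)=\mathbb E\,g_\tau(x-W_\tau).$$

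This function has integral one. The positive and negative parts of each $g_t$ are radial, so it lies in the spans of both $\mathcal I(A_1)$ and $\mathcal I(A_2)$. The observation above applies. Convolving all components with $\mathcal N(0,I)$ places them in $\mathcal I(A_k)\cap\mathcal E(A_k)$. ∎

### B.2 Proof of Proposition 3.3

It suffices to treat $d=1$ with $a_1<0<a_2$, and then take products with $\mathcal N(0,I_{d-1})$. We use Tychonoff's solution of the heat equation, as Jones [12] does to obstruct Runge approximation.

Let $g\ge0$ be a nonzero Gevrey function supported in $(0,\eta)$, with $|g^{(l)}|\le C^{l+1}(l!)^{3/2}$. The series

$$u(x,v)=\sum_{l\ge0}(-2)^lg^{(l)}(v)\frac{x^{2l+1}}{(2l+1)!}$$

converges locally uniformly with all its derivatives, and $\partial_vu+\frac12\partial_x^2u=0$.

Let $\chi(x)$ be smooth, equal to one on $[a_1,a_2]$, and supported in $[a_1-\eta,a_2+\eta]$. Put $\nu=(\partial_v+\frac12\partial_x^2)(\chi u)$. Then $\nu=\nu_1+\nu_2$, where $\nu_1$ is supported in $[a_1-\eta,a_1]\times[0,\eta]$ and $\nu_2$ in $[a_2,a_2+\eta]\times[0,\eta]$.

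The density of $\mathcal N(x,1+v)$ is annihilated by $\partial_v-\frac12\partial_x^2$. Integration by parts therefore gives

$$\iint\mathcal N(x,1+v)\,\nu_1\,dx\,dv=-\iint\mathcal N(x,1+v)\,\nu_2\,dx\,dv .$$

This signed measure lies in the spans of both $\mathcal G_1$ and $\mathcal G_2$. Its mass is

$$\iint_{x<0}\nu=\tfrac12\int\partial_xu(0,v)\,dv=\tfrac12\int g>0 .$$

The observation above completes the proof. ∎

## Appendix C. Technical lemmas

The following facts are immediate for $d\ge2$. The filling $A^\bullet$ is compact, has connected complement, and satisfies $\partial A^\bullet\subset A$. Filling is monotone and idempotent, and it leaves star-shaped compact sets unchanged.

**Lemma C.1.** *Let $d\ge2$, and let all sets be compact.*

*(a) If $A^\bullet$ meets $A'^\bullet$, then one of $A,A'$ meets the filling of the other. If $A,A'$ are also connected and disjoint, one filling contains the other.*

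*(b) If $A_1,\dots,A_K$ are non-nested, the complement of $\bigcup_kA_k^\bullet$ is connected.*

*(c) If $E$ has zero $(d-1)$-dimensional Hausdorff measure, then $E^\bullet=E$.*

*Proof.* (a) A point of largest norm in $A^\bullet\cap A'^\bullet$ lies on the boundary of one filling, and hence, say, in $A$. If $A$ is connected and misses $A'$, it lies in a single bounded component of the complement of $A'$. Then $A^\bullet\subset A'^\bullet$.

(b) Let $O,O'$ be connected open sets with union $\mathbb R^d$. The Mayer–Vietoris sequence

$$0=H_1(\mathbb R^d)\to\tilde H_0(O\cap O')\to\tilde H_0(O)\oplus\tilde H_0(O')=0$$

shows that $O\cap O'$ is connected. Apply this inductively to the complements of the fillings.

(c) Take distinct $x,y\notin E$. The projection of $E$ along $y-x$ has zero $(d-1)$-dimensional measure. So some segment parallel to $y-x$ misses $E$ and joins two small balls about $x$ and $y$ that also miss $E$. ∎

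**Lemma C.2.** *Use the terminology of Appendix A.5. Let $O\subset\mathbb C^q$ be a fixed connected open set. Suppose a sequence of holomorphic functions on $O$ is moderate on each compact subset, and negligible on a fixed nonempty relatively open subset of $O\cap\mathbb R^q$. Then it is negligible on each compact subset of $O$.*

*Proof.* We use the two-constants theorem [16] in the following form. Let a nondegenerate segment $S$ and a compact set $E$ lie in the interior of a closed disc $\mathbb D$. There is $\vartheta\in(0,1)$ such that every $g$ holomorphic near $\mathbb D$ satisfies

$$\sup_E|g|\le\big(\sup_S|g|\big)^\vartheta\big(\sup_{\mathbb D}|g|\big)^{1-\vartheta}.$$

Take a closed polydisc in $O$, and apply this bound in one coordinate after another. If the sequence is negligible on a product of segments inside the polydisc, it follows that it is negligible on every compact subset of the interior. The set of points near which the sequence is negligible is therefore nonempty, open and closed in $O$. So it is all of $O$. ∎
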